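\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cl}{\mathcal{C}^{loc}}
\newcommand{\Cf}{\mathcal{C}^{\mathsf f}}
\newcommand{\Lev}{\mathcal{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\parag}[1]{\paragraph{#1.}}

\title{Finiteness of the space of $n$-cycles under optimal\\ concavity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
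\maketitle

\begin{abstract}
We prove that an $n$-cycle with strongly $(n-2)$-concave support has a finite dimensional universal deformation in any reduced complex space. For three classes of concave spaces we then find all $n$ for which the closed $n$-cycles always form a complex space. The range is $n\geq q+2$ for strongly $q$-concave spaces, which answers a question of Barlet in the negative. It is $n\geq 2q+2$ if corners are allowed. For $q$-hyperconcave spaces it is $n\geq q+2$ together with one more case, that of curves when $q=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Barlet proved in \cite{B17}, in answer to a question of Siu, that the closed $n$-cycles of a strongly $(n-2)$-concave reduced complex space form a reduced complex space, locally of finite dimension. He asked whether one positive eigenvalue can be saved, and in particular what happens for $1$-cycles in a strongly $0$-concave space. Our purpose is to determine how far his hypothesis can be weakened.

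We state the results first; the definitions follow them. The first theorem makes no assumption on the ambient space.

\begin{thm}\label{local}
Let $n\geq2$, let $Z$ be any reduced complex space, and let $X_0$ be an $n$-cycle in $Z$ whose support $|X_0|$ is, as a complex space, strongly $(n-2)$-concave with corners. Then $X_0$ is of finite type, and:
\begin{enumerate}[\rm i)]
\item $X_0$ has a deformation over a germ of reduced complex space of finite dimension, from which every deformation of $X_0$ is obtained by a unique base change.
\item There are an open neighbourhood $\mathcal U$ of $X_0$ in $\Cf_n(Z)$ and a continuous injection $\kappa:\mathcal U\to\C^m$ with the following property. A continuous map $g$ from a reduced complex space to $\mathcal U$ classifies an analytic family if and only if $\kappa\circ g$ is holomorphic.
\end{enumerate}
\end{thm}

The second theorem removes the smoothness of the exhaustion. Its last part contains \cite[Theorem 1.2 and Corollary 1.5]{B17}.

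\begin{thm}\label{global}
Let $Z$ be a reduced complex space, strongly $q$-concave with corners.
\begin{enumerate}[\rm i)]
\item If $n\geq q+1$, then $\Cf_n(Z)=\Cl_n(Z)$ is locally compact, and the restriction maps $\Cl_n(Z)\to\Cl_n(Z_c)$, $0<c<1$, are closed topological embeddings.
\item If $n\geq q+2$, every cycle has a neighbourhood on which the map $\kappa$ above is a homeomorphism onto a locally closed subset of $\C^m$.
\item If $n\geq 2q+2$, or more generally if the exhaustion is pairwise $(n-2)$-convex outside $K$, then $\Cl_n(Z)$ is representable and the restriction maps are biholomorphic.
\end{enumerate}
\end{thm}

The third theorem reaches the case of curves.

\begin{thm}\label{curves}
Let $Z$ be a $0$-hyperconcave reduced complex space, with arbitrary singularities. Then $\Cl_1(Z)$ is representable.
\end{thm}

All the bounds are optimal, as the following examples show.

\begin{thm}\label{sharp}
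Let $q\geq0$.
\begin{enumerate}[\rm i)]
\item For $n\leq q$ there is a $q$-hyperconcave manifold $Z$ such that $\Cl_n(Z)$ is not locally compact.
\item There are a strongly $q$-concave manifold $Z$ and a point of $\Cl_{q+1}(Z)$ each neighbourhood of which contains a Hilbert cube.
\item Every compact subset of $\R^m$ is homeomorphic to an open subset of $\Cl_{q+1}(Z)$ for some strongly $q$-concave manifold $Z$. If corners are allowed, the same holds for $\Cl_n(Z)$ whenever $1\leq n\leq 2q+1$.
\item If $q\geq1$, there is a $q$-hyperconcave manifold $Z$ of dimension $q+2$ such that $\Cl_{q+1}(Z)$ has an open subset homeomorphic to the Cantor set.
\end{enumerate}
\end{thm}

Let us fix the terminology. Complex spaces are reduced and countable at infinity. We use adapted scales $(U,B,j)$ and analytic families of cycles as in \cite[Definitions 1.3 and 1.4]{B17}; the center of a scale is $j^{-1}(U\times B)$. The space $\Cl_n(Z)$ of closed $n$-cycles is metrizable, and its convergence is that of currents \cite[Chapter IV]{BM1}. The space $\Cf_n(Z)$ consists of the cycles with finitely many irreducible components. Its topology is obtained by also declaring open the condition that all components meet a given relatively compact open set; see \cite{BM3}.

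We call $\Cl_n(Z)$ {\bf representable} if this topological space has a structure of reduced complex space, locally of finite dimension, for which the tautological family is analytic and every analytic family has a holomorphic classifying map.

As in \cite{B17}, a $\mathscr C^2$ function is strongly $q$-convex if, in local embeddings, its Levi form has at most $q$ non positive eigenvalues.

\begin{defn}
A continuous function $\varphi$ is {\bf strongly $q$-convex with corners} if near each point $z$, in some embedding into $\C^N$, it is induced by $\max(\varphi_1,\dots,\varphi_l)$, where the $\varphi_i$ are strongly $q$-convex and $\varphi_i(z)=\varphi(z)$. It is {\bf pairwise $q$-convex} if the $\varphi_i$ can be chosen so that any two of their Levi forms at $z$ are positive definite on a common subspace of codimension at most $q$.

Let $\varphi:Z\to\,]0,2]$ be continuous and proper. Put $K:=\{\varphi\geq1\}$ and $Z_c:=\{\varphi>c\}$. We say that $Z$ is {\bf strongly $q$-concave (with corners)} if $\varphi$ is strongly $q$-convex (with corners) outside $K$. We say that $Z$ is {\bf $q$-hyperconcave} if $\log\varphi$ is $\mathscr C^2$ and strongly $q$-convex outside $K$.
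\end{defn}

A strongly $q$-convex function is pairwise $q$-convex, and a strongly $q$-convex function with corners is pairwise $2q$-convex. A $q$-hyperconcave space is strongly $q$-concave. For $q=0$, hyperconcavity is the condition studied by Marinescu and Dinh \cite{MD}.

\begin{defn}\label{deformation}
Let $X_0$ be an $n$-cycle in $Z$ and $(S,s_0)$ a germ of reduced complex space. Let $\mathcal D_S$ be the sheaf on $|X_0|$ whose stalk at $z$ consists of the germs at $(s_0,z)$ of analytic families of $n$-cycles with value $X_0$ at $s_0$. A {\bf deformation} of $X_0$ over $(S,s_0)$ is a global section of $\mathcal D_S$.
\end{defn}

Combining the last three theorems gives the exact ranges.

\begin{cor}
The space $\Cl_n(Z)$ is representable
\begin{itemize}
\item for all strongly $q$-concave $Z$ if and only if $n\geq q+2$;
\item for all $Z$ strongly $q$-concave with corners if and only if $n\geq 2q+2$;
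\item for all $q$-hyperconcave $Z$ if and only if $n\geq q+2$ or $(q,n)=(0,1)$.
\end{itemize}
\end{cor}

\parag{Remarks}
\begin{enumerate}
\item A strongly $(n-2)$-concave space is $(n-1)$-hyperconcave. Representability of $\Cl_n(Z)$ for $(n-1)$-hyperconcave $Z$ would therefore be the natural common extension of Barlet's theorem and Theorem \ref{curves}. It fails for every $n\geq2$.
\item On a manifold of dimension $N$, corners can be removed by the smoothing theorem of Diederich and Forn\ae ss \cite{DF}. Barlet's theorem then applies for $n\geq N-\lfloor N/(q+1)\rfloor+2$. The bound $2q+2$ does not depend on $N$.
\item We use Barlet's classifying spaces, and the idea of using Hartogs figures in adapted scales comes from \cite{B17}. Obtaining finite dimension from a compact operator goes back to Douady \cite{D} and \cite{B75}; Ivashkovich \cite{I} also used it for certain non compact cycles. Here the operator is a Cauchy integral, which requires concavity only along $|X_0|$.
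\end{enumerate}

\section{Local concavity and Hartogs figures}

\subsection{The maximum principle}

Let $\psi$ be a $\mathscr C^2$ function near $0\in\C^N$ with $\psi(0)=0$, and write $\Lev\psi$ for its Levi form. If $\Lev\psi$ is positive definite at $0$ on a subspace $L$, Taylor's formula gives $\varepsilon>0$ and a holomorphic polynomial $h$ with $h(0)=0$ such that
\begin{equation}\label{taylor}
\psi(w)\geq\re h(w)+\varepsilon|w|^2\qquad\text{for $w\in L$ near $0$.}
\end{equation}

\begin{lemma}\label{max}
Let $Y$ be an irreducible analytic germ at $0$, and let $\psi_1,\psi_2$ vanish at $0$.
\begin{enumerate}[\rm i)]
\item If $\psi_1$ is strongly $q$-convex and $\dim Y\geq q+1$, then $0$ is adherent to $Y\cap\{\psi_1>0\}$.
\item If $\Lev\psi_1$ and $\Lev\psi_2$ are positive definite at $0$ on a common subspace of codimension at most $q$, and $\dim Y\geq q+2$, then $0$ is adherent to $Y\cap\{\psi_1>0,\ \psi_2>0\}$.
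\end{enumerate}
\end{lemma}

\begin{proof}
Take $L$ of codimension at most $q$ and polynomials $h_i$ as in \eqref{taylor}. The germ $Y\cap L$ in case i), and the germ $Y\cap L\cap\{h_1=h_2\}$ in case ii), contains an irreducible curve. On this curve $h_1$ is zero or open. So the curve has points $w\neq0$ arbitrarily close to $0$ with $\re h_1(w)\geq0$.
\end{proof}

\begin{cor}\label{core}
If $Z$ is strongly $q$-concave with corners and $0\leq c<1$, every irreducible closed analytic subset of $Z_c$ of dimension at least $q+1$ meets $K$.
\end{cor}

\begin{proof}
The function $\varphi$ has a maximum on such a set. By Lemma \ref{max}, it is attained in $K$.
\end{proof}

\subsection{A volume estimate}

The next lemma is a form of Oka's inequality, in the sense of Forn\ae ss and Sibony \cite{FS}.

\begin{lemma}\label{oka}
Let $\psi$ be strongly $(n-1)$-convex near $0\in\C^N$, with $\psi(0)=0$. For $r>0$ small there are a neighbourhood $V$ of $0$, a compact set $R\subset\{|w|\leq r,\ \psi>0\}$ and a constant $C$ such that
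$$\vol(X\cap V)\leq C\vol(X\cap R)$$
for every $n$-cycle $X$ in a neighbourhood of $\{|w|\leq r\}$.
\end{lemma}

\begin{proof}
Choose linear coordinates in which $\Lev\psi$ is diagonal at $0$, with at most $n-1$ entries in $\{0,-1\}$ and the others equal to $n+1$. Its trace on any complex $n$-plane is then at least $2$. Put $u:=\psi-|w|^2/(2n)$. For $r$ small, $\Lev u$ has trace at least $1$ on all $n$-planes at all points of $\{|w|\leq r\}$.

Let $\delta:=r^2/(16n)$ and $R:=\{r/2\leq|w|\leq r,\ u\geq-\delta\}$. Then $\psi\geq\delta$ on $R$. Let $\chi(t):=\max(t+\delta,0)^3$, and let $\theta$ be a cut-off function supported in $\{|w|<r\}$ and equal to $1$ on $\{|w|\leq r/2\}$. Stokes' formula gives
$$\int_X dd^c\big(\theta\,\chi(u)\big)\wedge(dd^c|w|^2)^{n-1}=0 .$$
On $\{|w|<r/2\}$ the integrand is at least a positive constant times $\chi'(u)$ times the volume form. Elsewhere it is bounded and vanishes outside $R$. So $V:=\{|w|<r/2,\ u>-\delta/2\}$ is suitable.
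\end{proof}

\subsection{Hartogs scales}

\begin{lemma}\label{hartogs}
Let $X_0$ be an $n$-cycle in a complex space $Z$, with $n\geq2$, and let $z\in|X_0|$. Let $\psi$ be strongly $(n-2)$-convex on a neighbourhood of $z$ in $|X_0|$, with $\psi(z)=0$. There are arbitrarily small scales $(U,B,j)$ on $Z$ adapted to $X_0$, with $j(z)=0$ and $U=U_1\times D\subset\C^{n-1}\times\C$ centered at $0$, and a point $a\in U_1$, such that the set
$$H:=(\bar U_1\times\partial D)\cup(\{a\}\times\bar D)$$
has the following properties.
\begin{enumerate}[\rm i)]
\item $\psi>0$ on $|X_0|\cap j^{-1}(H\times\bar B)$.
\item Each irreducible component of $G:=|X_0|\cap j^{-1}(U\times B)\cap\{\psi>0\}$ has points whose projections to $U$ are arbitrarily close to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $(|X_0|,z)$ in $(\C^N,0)$ so that $\psi$ is induced by a strongly $(n-2)$-convex function. Choose a subspace $L=\{t_1=\dots=t_{n-2}=0\}$ of codimension $n-2$ on which $\Lev\psi$ is positive definite, generic so that $|X_0|\cap L$ has dimension $2$ at $0$. Adding a small generic quadratic form to $h$ preserves \eqref{taylor}, with a smaller $\varepsilon$. So we may assume that $t_{n-1}:=h$ vanishes on no component of this surface. For a generic linear form $t_n$, the point $z$ is then an isolated zero of $t=(t_1,\dots,t_n)$ on $|X_0|$.

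Extend $t$ to a neighbourhood of $z$ in $Z$. Let $x$ be an embedding of $(Z,z)$ in $(\C^p,0)$, and put $j:=(t,x)$. Take $B$ so small that $z$ is the only zero of $t$ in $|X_0|\cap x^{-1}(\bar B)$, and that \eqref{taylor} and the positivity of $\Lev\psi$ on $L$ hold where needed on this compact set. The scale is adapted as soon as $U$ is small.

Fix a small disc $D$. At the points of $|X_0|$ over $\{0\}\times\partial D$ we have $w\in L$, $h(w)=0$ and $w\neq0$, hence $\psi>0$. By compactness this remains true over $\bar U_1\times\partial D$ for $U_1$ small. Take $a=(0,\dots,0,\delta)\in U_1$ with $\delta>0$. Then $\psi\geq\delta$ over $\{a\}\times\bar D$, and i) follows.

Let $\Gamma$ be a component of $G$ and $y\in\Gamma$. The fiber $\Gamma'$ of $(t_1,\dots,t_{n-1})$ in $\Gamma$ through $y$ has positive dimension everywhere and lies in a translate of $L$. So $\psi$ has no local maximum on it. The set $\Gamma'\cap\{\psi\geq\psi(y)\}$ is therefore not compact. It is closed in $|X_0|\cap j^{-1}(U\times B)$, which is proper over $U$. Hence $t_n$ approaches $\partial D$ on it, and ii) follows.
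\end{proof}

\section{The finiteness theorem for a concave cycle}

\subsection{Classifying spaces}

In an adapted scale $(U,B,j)$, a cycle of degree $k$ is given by a holomorphic map $f:U\to\Sym^k(B)$. We regard $\Sym^k(\C^p)$ as an algebraic subset of a vector space. The isotropy data $T(f)$ form a holomorphic map from $U$ to another finite dimensional vector space, and the germ of $T(f)$ at a point depends only on the germ of $f$. Let $H(\bar U)$ denote the Banach space of continuous maps on $\bar U$, holomorphic in $U$, with values in the relevant vector space.

We use three results of Barlet. For the first two see \cite{B75}, \cite[Chapter V]{BM2} and the account in \cite[Sections 2 and 3]{B17}. The third is \cite[Theorem 4.5]{B17}.

\begin{enumerate}[(A)]
\item Let $U'\Subset U$ be a polydisc. The pairs $(f,T(f)|_{\bar U'})$, where $f\in H(\bar U)$ has values in $\Sym^k(B)$ and defines a cycle of $j^{-1}(U\times B)$, form a Banach analytic set $\mathcal G\subset H(\bar U)\times H(\bar U')$. The pair depends continuously on $f$. The tautological family over $\mathcal G$ is analytic in $j^{-1}(U'\times B)$.
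\item For an analytic family over a Banach analytic set $S$, the maps $f$ and $T(f)$ in an adapted scale are holomorphic on $S\times U$. They define holomorphic maps $S\to H(\bar V)$ for polydiscs $V\Subset U$. Conversely, if $f$ and $T(f)$ are holomorphic, the family is analytic in the center of the scale. Analyticity is a local property on $Z$.
\item Let $S$ be a reduced complex space and $s\mapsto X_s$ a continuous map $S\to\Cf_n(Z)$. If the family is analytic in an open set meeting all components of $X_{s_0}$, it is analytic in $Z$ for $s$ near $s_0$.
\end{enumerate}

Fix an $n$-cycle $X_0$ in $Z$. A {\bf chart} at $X_0$ consists of finitely many adapted scales $(U_i,B_i,j_i)$, $i\geq1$, polydiscs $U_i'\Subset U_i$, and open sets
$$\Omega_i\Subset D_i:=j_i^{-1}(U_i'\times B_i),\qquad\Omega_0\Subset Z\setminus|X_0| .$$
Put $\Omega:=\bigcup_{i\geq0}\Omega_i$. Any compact subset of $Z$ lies in such an $\Omega$. For $X$ near $X_0$ let
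$$\kappa(X):=(f_i,T(f_i))_i\in\prod_i\mathcal G_i\subset\mathcal B:=\prod_iH(\bar U_i)\times H(\bar U'_i).$$
The map $\kappa$ is continuous. It is holomorphic on analytic families by (B), since adapted scales can be slightly enlarged. Put $a_0:=\kappa(X_0)$. The following lemma is a variant of \cite[Proposition 3.11]{B17}.

\begin{lemma}\label{chart}
There are a Banach analytic subset $\mathcal A$ of a neighbourhood of $a_0$ in $\mathcal B$ and an analytic family $(Y_a)_{a\in\mathcal A}$ in $\Omega$ such that $\kappa(X)\in\mathcal A$ and $Y_{\kappa(X)}=X\cap\Omega$ for all $X$ near $X_0$.
\end{lemma}

\begin{proof}
A point $a\in\prod\mathcal G_i$ gives cycles $X^i_a$ in $D_i$, depending analytically on $a$. Cover each $\bar\Omega_i\cap\bar\Omega_l$, for $i,l\geq1$, by the centers of finitely many scales on $D_i\cap D_l$ adapted to $X_0$. For $a$ near $a_0$, the classifying maps of $X^i_a$ and $X^l_a$ in these scales are holomorphic in $a$, and $X^i_a$ avoids $\bar\Omega_0\cap\bar\Omega_i$. Define $\mathcal A$ by the equality of these classifying maps. For $a\in\mathcal A$, the cycles $X^i_a\cap\Omega_i$ and the empty cycle in $\Omega_0$ patch to give $Y_a$.
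\end{proof}

By a finite dimensional analytic set in $\mathcal B$ we mean a set which is locally an analytic subset of a finite dimensional submanifold.

\begin{lemma}\label{criterion}
Assume that $\Omega$ meets all components of $X_0$, and let $\mathcal U$ be a small open neighbourhood of $X_0$ in $\Cf_n(Z)$.
\begin{enumerate}[\rm i)]
\item The map $\kappa$ is injective on $\mathcal U$. A continuous map $g$ from a reduced complex space to $\mathcal U$ classifies an analytic family if and only if $\kappa\circ g$ is holomorphic.
\item Suppose that $\kappa$ is a homeomorphism of $\mathcal U$ onto a finite dimensional analytic set. For the resulting complex structure, the tautological family over $\mathcal U$ is analytic, and analytic families with values in $\mathcal U$ have holomorphic classifying maps.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Omega$ meets all components of all $X\in\mathcal U$. Then $X$ is determined by $X\cap\Omega=Y_{\kappa(X)}$. If $\kappa\circ g$ is holomorphic, the family is analytic in $\Omega$, hence in $Z$ by (C). The converse was noted above. Part ii) follows, taking $g=\kappa^{-1}$ for the tautological family.
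\end{proof}

The structures given by ii) agree on overlaps, by their universal property. So when $\Cf_n(Z)=\Cl_n(Z)$, representability follows once the hypothesis of ii) is checked near each cycle. Classifying maps are then holomorphic for Banach analytic parameter sets as well, by (B).

\subsection{The compact operator}

For the rest of this section, $X_0$ is as in Theorem \ref{local} and $\varphi:|X_0|\to\,]0,2]$ is its exhaustion. Put $Q:=\{\varphi\geq1/2\}$. By Corollary \ref{core} every component of $X_0$ meets $\{\varphi\geq1\}$, so $X_0$ is of finite type.

\begin{prop}\label{finite}
Let $Q'\subset Z$ be a compact set with $Q'\cap|X_0|=Q$. There are a chart with $Q'\subset\Omega$ and a finite dimensional submanifold $M\subset\mathcal B$ such that $\kappa(X)\in\Xi:=M\cap\mathcal A$ for all $X$ near $X_0$.
\end{prop}

\begin{proof}
Write $\partial_0$ for the distinguished boundary of a polydisc. Each $z\in Q$ lies in the center of an adapted scale $(U^+,B,j)$ such that
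$$|X_0|\cap j^{-1}(\partial_0U^+\times\bar B)\subset Q .$$
Indeed, any small scale will do if $\varphi(z)>1/2$. If $\varphi(z)=1/2$, write $\varphi=\max\varphi_i$ near $z$ and apply Lemma \ref{hartogs} to $\varphi_1-1/2$.

Take polydiscs $U'\Subset U\Subset U^+$ around the projection of $z$. By compactness we obtain finitely many scales $(U_i,B_i,j_i)$ and open sets $\Omega_i\Subset D_i$ covering $Q$. The compact set
$$R:=Q'\cup\bigcup_ij_i^{-1}(\partial_0U_i^+\times\bar B_i)$$
meets $|X_0|$ only in $Q$. So we can choose $\Omega_0$ in such a way that $R\subset\Omega$.

Cover each torus $\partial_0U_i^+$ by finitely many small polydiscs $V$ such that $(V,B_i,j_i)$ is a scale on $\Omega$ adapted to $X_0$. For $a\in\mathcal A$ near $a_0$, let $\Psi(a)$ be the collection of the pairs $(f,T(f))$ of $Y_a$ in all these scales. By (B), $\Psi$ is a holomorphic map to a Banach space. By the definition of such maps, it extends holomorphically to a neighbourhood of $a_0$ in $\mathcal B$.

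Define a linear map $\Lambda$ from that Banach space to $\mathcal B$ as follows. A partition of unity turns maps on the sets $\bar V$ into a continuous map on $\partial_0U_i^+$. Take its Cauchy integral, and restrict its two components to $\bar U_i$ and $\bar U_i'$. The operator $\Lambda$ is compact by Montel's theorem.

If $X$ is a cycle near $X_0$, its pair $(f_i,T(f_i))$ is holomorphic near $\bar U_i^+$. Since $Y_{\kappa(X)}=X\cap\Omega$, Cauchy's formula gives
$$\kappa(X)=\Lambda\Psi(\kappa(X)).$$
The differential of $\mathrm{id}-\Lambda\Psi$ at $a_0$ is a Fredholm operator. Let $\pi$ be a continuous projection onto its image. By the implicit function theorem, the zero set $M$ of $\pi\circ(\mathrm{id}-\Lambda\Psi)$ is a finite dimensional submanifold near $a_0$.
\end{proof}

The set $\Xi$ is a reduced complex space of finite dimension, and $(Y_a)_{a\in\Xi}$ is an analytic family in $\Omega$. Identifying $M$ with an open set in $\C^m$ and using Lemma \ref{criterion}, we obtain Theorem \ref{local} ii).

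\parag{Remark} The construction involves only a compact part of $Z$. It applies unchanged to cycles close to $X_0$ which are defined in an open set containing that part.

\subsection{The universal deformation}

Let $R\subset Z$ be compact. A section of $\mathcal D_S$ over $R\cap|X_0|$ is represented, after shrinking $S$, by an analytic family in a neighbourhood of $R$. To see this, patch finitely many local representatives, using the empty cycle away from $|X_0|$. In particular, in an adapted scale, a section gives germs of holomorphic maps $f$ and $T(f)$ at $(s_0,t)$ whenever it is defined on the fiber of $|X_0|$ over $t$.

\begin{lemma}\label{identity}
Two sections of $\mathcal D_S$ over an open set $G\subset|X_0|$ are equal if they agree at some point of each irreducible component of $G$.
\end{lemma}

\begin{proof}
Consider an adapted scale whose center meets $|X_0|$ inside $G$. Suppose that the sections agree on the fiber over one point of $U$. By the identity theorem in the variable $t$, their classifying maps agree along $\{s_0\}\times U$, so the sections agree in the whole center.

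Near a smooth point of $G$ we may take fibers reduced to one point. So the open set where the sections agree is also closed in the regular part of $G$, and therefore contains it. Near a singular point, use a fiber which consists of smooth points.
\end{proof}

\begin{lemma}\label{extend}
In the situation of Lemma \ref{hartogs}, let a section of $\mathcal D_S$ be given on $\{\psi>0\}$. There is a unique germ in $\mathcal D_{S,z}$ which agrees with it on $\{\psi>0\}$ near $z$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemmas \ref{max} and \ref{identity}. For existence, take the scale of Lemma \ref{hartogs}. After shrinking $S$, the section gives holomorphic maps $f$ and $T(f)$ on the product of $S$ with a neighbourhood of $H$. By Hartogs' argument, their Cauchy integrals over $\partial D$ are holomorphic maps $\tilde f$ and $\tilde T$ on $S\times U$ which agree with them near $H$.

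By the identity theorem, $\tilde f$ has values in $\Sym^k(\C^p)$ and $\tilde T=T(\tilde f)$. For $s$ near $s_0$, the maximum principle shows that $\tilde f_s$ is uniformly close to the classifying map of $X_0$, so its values lie in $\Sym^k(B)$. Each component of the multiform graph of $\tilde f_s$ projects onto $U$. It thus has an open part in the image of $j$, and so is contained in that image. By (B) we have an analytic family in the center of the scale. It agrees with the given section on $G$, by Lemma \ref{hartogs} ii) and Lemma \ref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} i)]
Regard $\Xi$ as a germ at $a_0$ and put $G_c:=\{\varphi>c\}\subset|X_0|$. The family $(Y_a)$ gives a section $\eta$ of $\mathcal D_\Xi$ over $G_{1/2}$. By Corollary \ref{core} and Lemma \ref{identity}, a section over $G_{1/2}$ has at most one extension to $G_c$ for $0\leq c\leq1/2$.

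Call $c\in[0,1/2]$ \emph{good} if there is an analytic subgerm $\Xi_c\subset\Xi$ with the following property: for every holomorphic germ $g:(S,s_0)\to\Xi$, the section $g^*\eta$ extends to $G_c$ if and only if $g$ has values in $\Xi_c$. The number $1/2$ is good. Let $\gamma$ be the infimum of the good numbers. The germs $\Xi_c$ shrink as $c$ decreases, so they are eventually constant, the local ring of $\Xi$ being noetherian. Hence $\gamma$ is good. We still write $\eta$ for the resulting section of $\mathcal D_{\Xi_\gamma}$ over $G_\gamma$.

Suppose that $\gamma>0$. At each point $z$ with $\varphi(z)=\gamma$, write $\varphi=\max\varphi_i$. Lemma \ref{extend} gives germs $\eta_{z,i}$ at $z$ which agree with $\eta$ on $\{\varphi_i>\gamma\}$. Let $f_i$ be their classifying maps in a small scale in which $z$ is the only point of $|X_0|$ in its fiber. The germs $g^*\eta_{z,i}$ are all equal if and only if $g$ has values in the analytic subgerm
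$$\{a\in\Xi_\gamma : f_i(a,\cdot)=f_l(a,\cdot)\ \text{for all } i,l\}.$$
Let $\Xi'$ be the intersection of $\Xi_\gamma$ with all these subgerms, as $z$ varies. It equals a finite intersection, again by noetherianity.

Over $\Xi'$, the section $\eta$ extends across each point of level $\gamma$, and uniquely so. This gives a section over the compact set $\{\varphi\geq\gamma\}$, hence over $G_{\gamma'}$ for some $\gamma'\in\,]0,\gamma[$. Conversely, suppose that $g^*\eta$ extends to $G_{\gamma'}$. Then $g$ has values in $\Xi_\gamma$, and the germ of the extension at $z$ equals each $g^*\eta_{z,i}$ by Lemma \ref{extend}. So $g$ has values in $\Xi'$. Thus $\gamma'$ is good, a contradiction. Therefore $\gamma=0$, and $\eta$ is a deformation of $X_0$ over $\Xi_0$.

By Proposition \ref{finite} and the remark after it, any deformation $\xi$ over $S$ gives a holomorphic germ $\kappa_\xi:S\to\Xi$, compatible with base change, such that $\kappa_\xi^*\eta=\xi$ on $G_{1/2}$. So $\kappa_\xi$ has values in $\Xi_0$, and $\kappa_\xi^*\eta=\xi$ everywhere. It follows that $\kappa_\eta\circ\kappa_\xi=\kappa_\xi$. Thus $\kappa_\xi$ has values in the germ $\Xi_*\subset\Xi_0$ of fixed points of $\kappa_\eta$. Finally, if $g:S\to\Xi_*$ satisfies $g^*\eta=\xi$, then $g=\kappa_\eta\circ g=\kappa_\xi$. The restriction of $\eta$ to $\Xi_*$ is therefore universal.
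\end{proof}

\section{The space of $n$-cycles of a concave space}

\subsection{Local compactness}

\begin{proof}[Proof of Theorem \ref{global} i) and ii)]
Let $n\geq q+1$. By Corollary \ref{core}, all components of all $n$-cycles meet $K$. So the restriction maps are injective, and $\Cf_n(Z)=\Cl_n(Z)$ as topological spaces by \cite[Lemma 4.4]{B17}.

Fix a continuous hermitian metric and put $v_X(c):=\vol(X\cap\{\varphi\geq c\})$. Let $0<c<1$. At each point of level $c$, apply Lemma \ref{oka} to $\varphi_1-c$, noting that $\varphi_1>c$ implies $\varphi>c$. As the level set is compact, there are $\delta>0$ and $C$ such that $v_X(c-\delta)\leq Cv_X(c+\delta)$ for all $X$. Covering $[\beta,\alpha]$ by finitely many intervals $]c-\delta,c+\delta[$, we get
$$v_X(\beta)\leq C_{\alpha,\beta}\,v_X(\alpha)\qquad\text{for }0<\beta<\alpha<1 .$$
By Bishop's theorem \cite[Chapter IV]{BM1}, a set of cycles with locally uniformly bounded volume is relatively compact. So any set on which $v_X(\alpha)$ is bounded is relatively compact in $\Cl_n(Z)$.

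The function $X\mapsto v_X(\alpha)$ is locally bounded, so $\Cl_n(Z)$ is locally compact. For $c<\alpha$ it is bounded on compact subsets of $\Cl_n(Z_c)$, so the restriction map is proper. This proves i).

If $n\geq q+2$, Theorem \ref{local} applies to every cycle. On a compact neighbourhood the continuous injection $\kappa$ is a homeomorphism onto its image. The image of the interior is locally compact, hence locally closed. This proves ii).
\end{proof}

\subsection{The global extension theorem}

We use Rothstein's extension theorem in the following form \cite[Theorem 8.3]{ST}. Let $\psi$ be strongly $(n-2)$-convex near $z\in\C^N$, and let $A$ be an analytic subset of pure dimension $n$ of $\{\psi>\psi(z)\}$. Then there is an analytic set of pure dimension $n$ near $z$, possibly empty, which agrees with $A$ on $\{\psi>\psi(z)\}$ near $z$.

\begin{prop}\label{rothstein}
If $\varphi$ is pairwise $(n-2)$-convex outside $K$, every $n$-cycle in $Z_c$, $0<c<1$, is the restriction of an $n$-cycle in $Z$.
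\end{prop}

\begin{proof}
The cycle has finitely many components, so it suffices to extend an analytic set $A\subset Z_c$ of pure dimension $n$. Let $\varphi(z)=c$ and write $\varphi=\max\varphi_i$ in a local embedding. Rothstein's theorem gives germs $A_i$ at $z$ which agree with $A$ on $\{\varphi_i>c\}$.

Let $Y$ be an irreducible component of $A_i$, and let $l$ be any index. By Lemma \ref{max} ii), $Y$ has points arbitrarily close to $z$ where $\varphi_i>c$ and $\varphi_l>c$. Near these points $Y\subset A=A_l$. Hence $Y\subset A_l\cap Z$. All the $A_i$ are therefore equal to a single germ, which lies in $Z$ and agrees with $A$ on $Z_c=\bigcup_i\{\varphi_i>c\}$.

By Lemma \ref{max} i) such a germ is unique. So these germs patch along the compact set $\{\varphi\geq c\}$, and $A$ extends to $Z_{c'}$ for some $c'<c$. Extensions to the various $Z_{c'}$ are compatible, by Corollary \ref{core}. Hence $A$ extends to $Z_\gamma$, where $\gamma$ is the infimum of the possible $c'$. The argument just given forces $\gamma=0$.
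\end{proof}

\begin{proof}[Proof of Theorem \ref{global} iii)]
By part i) and Proposition \ref{rothstein}, the restriction maps are homeomorphisms. Fix $X_0$ and apply Proposition \ref{finite} with $Q':=\{z\in Z:\varphi(z)\geq1/2\}$. For $a\in\Xi$, let $\sigma(a)$ be the cycle in $Z$ extending $Y_a\cap Z_{1/2}$. The map $\sigma$ is continuous, so it classifies an analytic family by (C).

On a small open neighbourhood $\mathcal U$ of $X_0$ we have $\sigma\circ\kappa=\mathrm{id}$. Hence $\kappa$ is a homeomorphism of $\mathcal U$ onto
$$\{a\in\sigma^{-1}(\mathcal U):\kappa(\sigma(a))=a\}.$$
This set is analytic because $\kappa\circ\sigma$ is holomorphic. Lemma \ref{criterion} gives representability. The same applies to $Z_c$, after a change of exhaustion which is affine on $]c,1]$. The restriction map is holomorphic, and so is its inverse, by (C).
\end{proof}

\subsection{Curves in a hyperconcave space}

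We need three known theorems.

\begin{enumerate}[(A)]
\setcounter{enumi}{3}
\item Let $V'$ be a normal space of pure dimension at least $2$, with a smooth, proper, strongly plurisubharmonic function $\psi:V'\to\,]-\infty,0[$. Then $V'$ is an open subset of a normal Stein space $V$ in which the sets $(V\setminus V')\cup\{\psi\leq c\}$, $c<0$, are compact. In dimension at least $3$ this is due to Rossi \cite{Ro} and Andreotti--Siu \cite[Proposition 3.2]{AS}. In dimension $2$ it is \cite[Theorem 1.2]{MD}, with its extension to isolated normal singularities in Section 3 of that paper.
\item If $\gamma\subset\C^N$ is a finite union of smooth closed curves, with polynomial hull $\hat\gamma$, then $\hat\gamma\setminus\gamma$ is empty or a one dimensional analytic subset of $\C^N\setminus\gamma$ (Stolzenberg \cite{St}).
\item The image of a proper holomorphic map from a reduced complex space to an open subset of a Banach space is a finite dimensional analytic set (Mazet \cite{M}; see also \cite[Chapter III]{BM1}).
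\end{enumerate}

We begin with normal spaces. Polynomial hulls are used in a similar way in \cite[Section 4]{MD}.

\begin{lemma}\label{normal}
Let $Y$ be a connected normal $0$-hyperconcave space of positive dimension. There is an analytic family of $1$-cycles in $Y$ over a reduced complex space whose classifying map is a homeomorphism onto $\Cl_1(Y)$.
\end{lemma}

\begin{proof}
If $\dim Y=1$, then $\Cl_1(Y)$ is discrete. If $Y$ is compact, use \cite{B75}. In the remaining case, Richberg's theorem \cite{Ri} allows us to assume that $\psi:=\log\varphi$ is smooth on $\{\psi<0\}$. Gluing in the space $V$ of (D) gives a compact space $\hat Y=Y\sqcup E$, with $E$ compact in $V$. Put $\psi:=-\infty$ on $E$. Then $\psi$ is plurisubharmonic on $V$, as the decreasing limit of the continuous plurisubharmonic functions $\max(\psi,-k)$. Write $V_c:=\{\psi<c\}$, and embed the Stein space $V_{-1}\Subset V$ as a closed subspace of some $\C^N$.

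We claim that the closure in $\hat Y$ of a closed curve $\Gamma\subset Y$ is analytic. For generic $c<-1$, the set $\gamma:=\Gamma\cap\{\psi=c\}$ is a finite union of smooth closed curves. For a polynomial $h$ and $\varepsilon>0$, the function $\log|h|+\varepsilon\psi$ is subharmonic on $\Gamma\cap V_c$ and tends to $-\infty$ at $E$. Applying the maximum principle and letting $\varepsilon\to0$, we get $\Gamma\cap V_c\subset\hat\gamma$.

By (E), $\hat\gamma\cap V_c$ is an analytic subset of $V_c$ of dimension at most $1$. A one dimensional component $A$ of it is not compact, so it is not contained in $E$. Thus $A\cap E$ is a closed polar subset of $A$, and $A\setminus E$ is irreducible and dense in $A$. The curve $\Gamma\cap V_c$ is a union of such sets $A\setminus E$, which proves the claim.

No compact curve lies in $E$. So the restriction map from Barlet's space $\mathcal C_1(\hat Y)$ of compact cycles to $\Cl_1(Y)$ is a continuous bijection. Let $\theta$ be a cut-off function on $V_{-1}$ equal to $1$ near $E$. The identity $\int_Xdd^c(\theta|w|^2)=0$ bounds the volume of $X$ near $E$ by a constant times its volume in a fixed compact subset of $Y$. By Bishop's theorem the restriction map is proper, hence a homeomorphism.
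\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Consider the positive dimensional irreducible components of $Z$, $\Sing Z$, $\Sing\Sing Z$, and so on. They are finite in number, by Corollary \ref{core}. Let $Z'$ be the disjoint union of their normalizations, and $\nu:Z'\to Z$ the natural finite map. An irreducible curve in $Z$ lies in one of these components without lying in its singular locus, so it is the image of a curve in $Z'$ by a map of degree one. The direct image map
$$\nu_*:\Cl_1(Z')\to\Cl_1(Z)$$
is therefore surjective. It is continuous and preserves analytic families \cite[Chapter IV]{BM1}.

Choose a locally finite cover of $Z$ by small open sets $W_k$, with embeddings $g_k$ of $\nu^{-1}(W_k)$ into open subsets of affine spaces. Choose smooth functions $\theta_k\geq0$ with compact support in $W_k$ and without common zero. In local embeddings, the Cauchy--Schwarz inequality gives
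$$\Lev\big((\theta_k\circ\nu)^2|g_k|^2\big)\geq\tfrac12(\theta_k\circ\nu)^2|dg_k|^2-C_k|d\nu|^2 .$$
So, for small enough $\varepsilon_k>0$, the function $\log\varphi\circ\nu+\sum\varepsilon_k(\theta_k\circ\nu)^2|g_k|^2$ is a bounded perturbation of $\log\varphi\circ\nu$ and is strongly plurisubharmonic outside a compact set. Thus $Z'$ is $0$-hyperconcave. By Lemma \ref{normal}, $S:=\Cl_1(Z')$ is a complex space on which the tautological family is analytic.

For $X'\in S$, Stokes' formula gives
$$\int_{X'}(\theta_k\circ\nu)\,dd^c|g_k|^2=\int_{X'}|g_k|^2\,\nu^*dd^c\theta_k\leq C'_k\vol(\nu_*X'\cap\supp\theta_k).$$
By Bishop's theorem, $\nu_*$ is proper.

Now fix $X_0\in\Cl_1(Z)$ and a chart with $K\subset\Omega$. The space $\Cl_1(Z)$ is locally compact by Theorem \ref{global} i). So $\kappa$ maps a small open neighbourhood $\mathcal U$ of $X_0$ homeomorphically onto a closed subset of an open set $\mathcal O\subset\mathcal B$. The map $\kappa\circ\nu_*:\nu_*^{-1}(\mathcal U)\to\mathcal O$ is holomorphic and proper, with image $\kappa(\mathcal U)$. By (F), this image is a finite dimensional analytic set, and Lemma \ref{criterion} completes the proof.
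\end{proof}

\section{Counter-examples: proof of Theorem \ref{sharp}}

Each example is the complement $Z$ of a compact set $A$ in a compact manifold. We give a continuous function $\rho\geq0$ near $A$ which vanishes exactly on $A$ and has the required convexity off $A$. An exhaustion is then obtained by putting $\varphi:=\tau(\rho/\delta)$ near $A$ and $\varphi:=2$ elsewhere. Here $\delta>0$ is small, and $\tau$ is smooth and non decreasing, with $\tau(t)=t$ for $t\leq3/2$ and $\tau(t)=2$ for $t\geq3$.

\subsection{Infinite dimensional families}

For i), let $Z:=(\PP_2\setminus\{0\})\times\PP_q$ and $\rho:=|w|^2e^{|w|^2}$, where $w$ is an affine coordinate system on $\PP_2$. This manifold is $q$-hyperconcave. Any neighbourhood of the empty cycle contains all multiples of $\{w\}\times\PP_n$ for some $w$ close to $0$. So it is not compact.

For ii), let
$$Z':=(\PP_1\times\PP_1)\setminus\{|x|^2+|y|^2\leq2\},\qquad Z:=Z'\times\PP_q,\qquad\rho:=|x|^2+|y|^2-2 .$$
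For a sequence $a=(a_k)_{k\geq1}$ with $|a_k|\leq1$, put $f_a(x):=\sum a_k(2x)^{-k}$. Then $|f_a|\leq1$ on the disc $\{1\leq|x|\leq\infty\}$. The graph of $f_a$ over this disc has its boundary in the removed ball, so it induces a closed curve $\Gamma_a$ in $Z'$. The map $a\mapsto\Gamma_a\times\PP_q$ is a continuous injection of the Hilbert cube into $\Cl_{q+1}(Z)$. Each neighbourhood of $\Gamma_0\times\PP_q$ contains the image of a cube $\{\sup|a_k|\leq\varepsilon\}$.

\subsection{Prescribed compact sets}

Let $n\geq1$. Let $W^+$ and $W^-$ be disjoint non empty connected open subsets of $\PP_n$, and let $\Sigma$ be the complement of their union. For a compact set $F\subset\R^m\subset\C^m\subset\PP_m$, put
\begin{equation}\label{example}
Z:=(\PP_m\times\PP_n)\setminus(F\times\Sigma).
\end{equation}
We write $(s,x)$ for points of $\PP_m\times\PP_n$.

\begin{lemma}\label{open}
The map $s\mapsto\{s\}\times W^+$ is a homeomorphism of $F$ onto an open subset of $\Cl_n(Z)$.
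\end{lemma}

\begin{proof}
These cycles are closed in $Z$ because $\partial W^+\subset\Sigma$, and the map is continuous and injective. Choose a polydisc $B\supset F$, a coordinate polydisc $U\Subset W^+$ and a point $x^-\in W^-$. Consider the cycles which avoid the compact set
$$\big((\PP_m\setminus B)\times\PP_n\big)\cup\big(\PP_m\times\{x^-\}\big)$$
and have degree $1$ over $U$ in $B\times U$. They form an open set containing the image of $F$.

Let $\Gamma$ be a component of such a cycle $X$. If $\Gamma$ is compact, $s$ is constant on it. Otherwise the plurisubharmonic function $|\im s|^2$ tends to $0$ at infinity on $\Gamma$. It then vanishes identically, and again $s$ is constant. So $\Gamma$ is a connected component of a fiber $Z\cap(\{s\}\times\PP_n)$. Since it avoids $(s,x^-)$, we have $s\in F$ and $\Gamma=\{s\}\times W^+$. The degree condition gives $X=\Gamma$.
\end{proof}

To prove iii), write $x=[x':x'']$ with $x'\in\C^a$, $x''\in\C^b$, where $a+b=n+1$ and $a,b\geq1$. Put $r:=|x'|^2/|x''|^2$, $W^+:=\{r>1\}$ and $W^-:=\{r<1\}$. Take a smooth function $g\geq0$ on $\R^m$ with zero set $F$. For small $\varepsilon>0$, the function $u(s):=|\im s|^2+\varepsilon g(\re s)$ is strongly plurisubharmonic near $F$ and vanishes exactly on $F$.

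If $n=q+1$, take $\rho:=u+(r-1)^2$. Since $dr\neq0$ on $\Sigma$, its Levi form has at least $m+1$ positive eigenvalues near $F\times\Sigma$. So $\rho$ is strongly $q$-convex.

If $n\leq2q+1$, choose $a,b\leq q+1$ and take $\rho:=u+\max(r,1/r)-1$. The function $r$ is strongly plurisubharmonic on the $a$-dimensional affine subspaces where $x''$ is fixed, and $n-a=b-1\leq q$. The symmetric statement holds for $1/r$. So $\rho$ is strongly $q$-convex with corners. In both cases Lemma \ref{open} gives the result.

\subsection{A hyperconcave example}

To prove iv), let $n=q+1\geq2$ and $m=1$ in \eqref{example}, and let $F\subset\R$ be a Cantor set of capacity zero. By Evans' theorem \cite[Section 5.5]{Ra}, there is a continuous function $u:\C\to[-\infty,+\infty[$ which is harmonic off $F$ and equals $-\infty$ exactly on $F$.

For $W^+$ and $W^-$ we take two disjoint domains in $\C^n$, each biholomorphic to $\C^n$. To get them, choose a polynomial $p$ with $p(0)=p'(0)=p'(1)=0$ and $p(1)=15/16$. The automorphism $(y_1,y_2)\mapsto(p(y_1)+y_2/4,\ y_1/4)$ has attracting fixed points $(0,0)$ and $(1,1/4)$. Their basins are biholomorphic to $\C^2$ \cite{RR}, and we multiply them by $\C^{n-2}$. By Lemma \ref{open}, it remains to show that $Z$ is $q$-hyperconcave.

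Let $\zeta:W^\pm\to\C^n$ be biholomorphisms. Choose a smooth function $v$ on $W^+\cup W^-$ which equals $-\log\log|\zeta|$ for $|\zeta|\geq2$ and is positive for $|\zeta|<2$. Put $v:=-\infty$ on $\Sigma$. Then $v$ is continuous, and $W':=\{v\leq0\}$ is a compact neighbourhood of $\Sigma$, different from $\PP_n$. At each point of $W'\setminus\Sigma$, the form $\Lev v$ is positive in the radial direction. Fix a smooth function $f\geq0$ on $\PP_n$ without critical point in $W'$; it suffices to move the critical points of a Morse function out of $W'$ by a diffeomorphism.

For $s\in\C\setminus F$ and $x\in W'$, choose a unit tangent vector $\xi=\xi(s,x)$ at $x$ which maximizes $|\partial f(\xi)|$ under the constraint
\begin{equation}\label{constraint}
\Lev v(\xi)\geq0\qquad\text{if }v(x)\geq u(s)-1 .
\end{equation}
No continuity of $\xi$ is required. When $s$ stays in a compact subset of $\C\setminus F$, the constraint concerns only a compact subset of $W'\setminus\Sigma$. At each point of that subset, some vector satisfies the open conditions $\Lev v(\xi)>0$ and $\partial f(\xi)\neq0$. Hence $|\partial f(\xi(s,x))|$ has a positive lower bound for such $s$ and all $x\in W'$.

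Let $\theta_k\geq0$, $k\geq1$, be smooth functions with compact support in $\C\setminus F$ and without common zero there. For $A_k$ large, $h_k:=e^{A_kf}$ satisfies $\Lev h_k(\xi(s,x))\geq1$ on $\supp\theta_k\times W'$. By the Cauchy--Schwarz inequality there are constants $C_k>0$ such that, on $(\C\setminus F)\times W'$,
$$\Lev(\theta_k^2h_k)(\lambda,\mu\xi)\geq\tfrac12\theta_k^2|\mu|^2-C_k|\lambda|^2\qquad\text{for all }(\lambda,\mu)\in\C^2 .$$
Choose $\varepsilon_k>0$ so that $\sum\varepsilon_kC_k\leq1/2$ and $h:=\sum\varepsilon_k\theta_k^2h_k$ converges in $\mathscr C^\infty$. Let $\widetilde{\max}$ be a regularized maximum: smooth, convex, non decreasing in each argument, and equal to $\max$ when its arguments differ by at least $1/2$. Put
$$\psi(s,x):=\widetilde{\max}\big(u(s),v(x)\big)+|s|^2+h(s,x).$$
This function is smooth off $F\times\Sigma$ and tends to $-\infty$ along $F\times\Sigma$.

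Let $x\in W'$. If $s\notin F$, the first term has non negative Levi form on the vectors $(\lambda,\mu\xi)$. This follows from \eqref{constraint} when $v\geq u-1$, and otherwise that term equals $u$ near $(s,x)$. Therefore
$$\Lev\psi(\lambda,\mu\xi)\geq\tfrac12|\lambda|^2+\tfrac12\Big(\sum\varepsilon_k\theta_k^2\Big)|\mu|^2 .$$
If $s\in F$ and $x\notin\Sigma$, the first term equals $v$ near $(s,x)$ and $\Lev h$ vanishes at $(s,x)$. So $\Lev\psi=|ds|^2+\Lev v$ at that point.

In both cases $\Lev\psi$ has at least two positive eigenvalues. Since $\dim Z=q+2$, the function $\psi$ is strongly $q$-convex near $F\times\Sigma$, and $\rho:=e^\psi$ shows that $Z$ is $q$-hyperconcave. \qed

\end{document}
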